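\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\mus}{\mu_{\sigma}}
\newcommand{\mue}{\mu_{\eps}}
\newcommand{\Phis}{\Phi_{\sigma}}
\newcommand{\Phie}{\Phi_{\eps}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Distributed-order wave equations via a monotone density]{Distributed-order time-fractional wave equations via a monotone density}
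\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broucke and Oparnica studied waves in viscoelastic media whose constitutive law is given by two positive measures. Under a thermodynamical restriction, they showed that the Cauchy problem has a unique tempered solution, and that the fundamental solution is supported in a cone, inside which it has an integral representation. We give a short, self-contained proof. The restriction says that one Radon--Nikodym density is non-increasing. This yields one inequality and one limit, from which the theorem follows directly. The same tools give short proofs of their results on Gevrey regularity and wave velocities.
\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite viscoelastic rod with displacement $u$, stress $\sigma$ and strain $\eps$, governed for $x\in\R$ and $t>0$ by
\begin{equation}\label{eq:system}
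\partial_x\sigma=\partial_t^2u,\qquad
\int_0^1{}_0D_t^\alpha\sigma\dif\mus(\alpha)=\int_0^1{}_0D_t^\alpha\eps\dif\mue(\alpha),\qquad
\eps=\partial_xu .
\end{equation}
The operator ${}_0D_t^\alpha$ is the Riemann--Liouville derivative, and $\mus,\mue$ are non-zero positive Radon measures on $[0,1]$. Put
\[
\Phis(s)=\int s^\alpha\dif\mus(\alpha),\qquad \Phie(s)=\int s^\alpha\dif\mue(\alpha),
\]
and let $L$ be the inverse Laplace transform of $\Phie/\Phis$. After elimination of $\sigma$ and $\eps$, the Cauchy problem with initial displacement $u_0$ and initial velocity $v_0$ reads
\begin{equation}\label{eq:CP}
\partial_t^2u-L\ast_t\partial_x^2u=u_0(x)\delta'(t)+v_0(x)\delta(t),\qquad u=0\ \text{ for } t<0 .
\end{equation}

Constitutive laws of this type go back to Atanackovi\'c \cite{A}. Konjik, Oparnica and Zorica \cite[Theorems 3.2 and 3.5]{KOZ} solved \eqref{eq:CP} and computed its fundamental solution under six assumptions on $\Phis/\Phie$. Broucke and Oparnica \cite{BO} then derived these assumptions, for proper fractional models, from the single restriction
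\begin{equation}\label{eq:T}
\mue\times\mus-\mus\times\mue\ \text{ is non-negative on }\ \Delta=\{(\alpha,\beta)\in[0,1]^2:\alpha>\beta\}.\tag{\textbf{T}}
\end{equation}
This gave their main result \cite[Theorems 4.1 and 4.5]{BO}, which is Theorem \ref{th:main} below. The hardest step is to show that $\Phis/\Phie$ has a limit at infinity, uniformly up to the negative axis. In \cite{BO} this takes a case distinction on the supports and atoms of the measures, a comparison of the measures on intervals which is then extended to Borel sets, and a division of the plane into sectors.

A second line of work uses complete Bernstein functions. Seredy\'nska and Hanyga \cite{SH} treat in this way the propagation speed in media with a completely monotone relaxation modulus, a property studied for distributed-order laws in \cite{BB,ZO}. That theory does not supply the limit just mentioned, since a Stieltjes function may have poles tending to $-\infty$. Simo Tekeu and Waurick \cite{SW} obtain finite propagation speed for abstract evolutionary equations from a coercivity inequality similar to \eqref{eq:key} below.

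\bigskip

Our aim is a simpler proof of the theorem of Broucke and Oparnica. We read \eqref{eq:T} as saying that the density $\mathrm{d}\mus/\mathrm{d}(\mus+\mue)$ is non-increasing; in statistics this is the monotone likelihood ratio property \cite{KR}. Then $\Phis/(\Phis+\Phie)$ is a weighted average of a monotone function, and its limit is found by Laplace's method, without cases. The rest comes from the inequality
\[
\Re\bigl(s\Psi(s)\bigr)\ge\Re s\cdot\Re\Psi(s),\qquad \Psi=\sqrt{\Phis/\Phie}.
\]
It gives the tempered bounds needed for existence and uniqueness, and it justifies closing the inversion contour both to the right and to the left.

No result of \cite{BO} or \cite{KOZ} is assumed. We do reuse some of their ideas, with proofs. The rotation in Lemma \ref{lem:size}, the symmetrization in \eqref{eq:Im}, the use of a rectangle in Lemma \ref{lem:Im} and the reflection in Section \ref{sec:vel} come from \cite{BO}. The solution formula and the Hankel contour come from \cite{KOZ}.

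\bigskip

Section \ref{sec:Phi} bounds the symbol of a distributed-order derivative, and Section \ref{sec:law} draws the consequences of \eqref{eq:T}. The main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:smooth} and \ref{sec:vel}, which are not needed for it, recover the other two theorems of \cite{BO}.

\subsection{Notation and the Laplace transform}
We write $s=r\e^{\I\theta}$ and work on $\Sigma=\{r>0,\ |\theta|\le\pi\}$, where the two edges of the negative axis are kept distinct. The Heaviside function is $H$, and $\MS'(\R\times\R_+)$ consists of the tempered distributions on $\R^2$ that vanish for $t<0$. Set
\[
w(s)=|s|+\frac1{\Re s},\qquad \|\vphi\|_N=\max_{j\le N}\,\sup_x\,(1+|x|)^N|\vphi^{(j)}(x)|.
\]
Call a holomorphic map $U\colon\{\Re s>0\}\to\MS'(\R)$ \emph{moderate} if $|\langle U(s),\vphi\rangle|\le Cw(s)^N\|\vphi\|_N$ for some $C$ and $N$. For scalar functions the bound is $Cw(s)^N$.

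We use the following classical facts \cite{S,V}. The Laplace transform in $t$ is a bijection from $\MS'(\R\times\R_+)$ onto the moderate maps, and likewise in the scalar case.\footnote{The variable $x$ is only a parameter here. For moderate $U$, the inversion integral of $s^{-N-2}U(s)$ is continuous in $t$. It vanishes for $t<0$ (let $\gamma\to\infty$) and grows polynomially (take $\gamma=1/t$). Its derivative of order $N+2$ has transform $U$.} It turns $\partial_t$ into multiplication by $s$, and convolution in $t$ into a product. If a transform is integrable on a line $\Re s=\gamma>0$, then the original is continuous in $t$ and is given by the inversion integral over that line.

\section{The symbol of a distributed-order derivative}\label{sec:Phi}

\begin{lemma}\label{lem:size}
Let $\mu$ be a non-zero positive Radon measure on $[0,1]$ and let $\Phi(s)=\int s^\alpha\dif\mu(\alpha)$. For $s\in\Sigma$, the value $\Phi(s)$ lies in the closed sector between the angles $0$ and $\theta$, and
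\begin{gather}
\cos(\theta/2)\,\Phi(r)\le|\Phi(s)|\le\Phi(r),\qquad \min(1,r)\le\frac{\Phi(r)}{\Phi(1)}\le\max(1,r),\label{eq:size}\\
|\Phi(s)|\ge\min(1,r)\int\sin(\pi\alpha)\dif\mu(\alpha).\label{eq:edge}
\end{gather}
\end{lemma}

\begin{proof}
The sector is a convex cone containing every $s^\alpha$. For the lower bounds on $|\Phi(s)|$, use
\[
|\Phi(s)|\ge\Re\bigl(\e^{-\I\theta/2}\Phi(s)\bigr)=\int r^\alpha\cos\bigl((\alpha-\tfrac12)\theta\bigr)\dif\mu(\alpha).
\]
The cosine is at least $\cos(\theta/2)$ and at least $\sin(\pi\alpha)$. The other bounds are immediate.
\end{proof}

We define $\Psi=\sqrt{\Phis}/\sqrt{\Phie}$, taking the arguments of $\Phis$ and $\Phie$ between $0$ and $\theta$. Thus $|\arg\Psi|\le|\theta|/2$. The function $\Psi$ is holomorphic with $\Re\Psi>0$ for $|\theta|<\pi$, and it is continuous up to the edges wherever $\Phie\ne0$. By \eqref{eq:size},
\begin{equation}\label{eq:half}
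|\Psi(s)|^{\pm2}\lesssim\max(r,1/r)\le w(s),\qquad \Re\Psi(s)\ge|\Psi(s)|/\sqrt2\qquad(\Re s>0).
\end{equation}
In particular $\Psi^{-2}$ is moderate, so the kernel $L$ exists.

\section{The constitutive law}\label{sec:law}

From now on \eqref{eq:T} is assumed. Let $m=\mus+\mue$ and write
\[
\dif\mus=f\dif m,\qquad \dif\mue=(1-f)\dif m,
\]
with a Borel function $0\le f\le1$. The measure in \eqref{eq:T} has density
\[
(1-f(\alpha))f(\beta)-f(\alpha)(1-f(\beta))=f(\beta)-f(\alpha)
\]
with respect to $m\times m$. Hence \eqref{eq:T} says that
\begin{equation}\label{eq:mono}
f(\alpha)\le f(\beta)\quad\text{for $(m\times m)$-almost all $(\alpha,\beta)$ with $\alpha\ge\beta$.}
\end{equation}
Below, ``almost everywhere'' refers to $m$. We put
\[
\Phi_m=\Phis+\Phie,\qquad M=\max\supp m,\qquad \ell=\essinf f,\qquad \tau=\frac{\ell}{1-\ell},\qquad k=\sqrt\tau .
\]
Here $\ell<1$ because $\mue\neq0$. Note that $\tau$ is the largest constant with $\tau\mue\le\mus$.

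\begin{lemma}\label{lem:key}
For $|\theta|<\pi$ we have $\Im s\cdot\Im\Psi(s)\le0$, and therefore
\begin{equation}\label{eq:key}
\Re\bigl(s\Psi(s)\bigr)\ge\Re s\cdot\Re\Psi(s).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Im(\Phis\overline{\Phie})=\Im(\Phis\overline{\Phi_m})$, pairing $(\alpha,\beta)$ with $(\beta,\alpha)$ gives
\begin{equation}\label{eq:Im}
\begin{split}
2|\Phie|^2\,\Re\Psi\,\Im\Psi&=\Im\bigl(\Phis\overline{\Phie}\bigr)\\
&=-\iint_\Delta\bigl(f(\beta)-f(\alpha)\bigr)\,r^{\alpha+\beta}\sin\bigl((\alpha-\beta)\theta\bigr)\dif m(\alpha)\dif m(\beta).
\end{split}
\end{equation}
The claim follows from \eqref{eq:mono} and $\Re\Psi>0$.
\end{proof}

\begin{lemma}\label{lem:limit}
$\Psi(r\e^{\I\theta})\to k$ as $r\to\infty$, uniformly for $|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Let $h>0$. By \eqref{eq:mono} and Fubini's theorem, almost every $a$ satisfies $f\le f(a)$ a.e.\ on $[a,1]$. Almost every $a$ also satisfies $m([a,1])>0$. So we can choose such an $a$ in $\{f<\ell+h\}$, a set of positive measure. Replacing $a$ by $\max(a,M-h)$, we have
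\begin{equation}\label{eq:tail}
m([a,1])>0,\qquad \ell\le f(\alpha)\le\ell+h\ \text{ and }\ |\alpha-M|\le h\quad\text{for a.e.\ }\alpha\in[a,1].
\end{equation}
The probability measures $\dif p_r=r^\alpha\dif m/\Phi_m(r)$ concentrate on $[a,1]$. Indeed, by dominated convergence,
\begin{equation}\label{eq:conc}
p_r([0,a))\le\frac1{m([a,1])}\int_{[0,a)}r^{\alpha-a}\dif m(\alpha)\to0\qquad(r\to\infty).
\end{equation}
As $h$ was arbitrary, $\int(|f-\ell|+|\alpha-M|)\dif p_r\to0$. Consequently, uniformly in $\theta$,
\[
\Psi(s)^2=\frac{\int f\,\e^{\I(\alpha-M)\theta}\dif p_r}{\int(1-f)\,\e^{\I(\alpha-M)\theta}\dif p_r}\longrightarrow\frac{\ell}{1-\ell}=k^2 .
\]
Finally, $\Re\Psi\ge0$ gives $|\Psi-k|^2\le|\Psi^2-k^2|$.
\end{proof}

Following \cite{BO}, we call the model \emph{proper fractional} if $m((0,1))>0$.

\begin{lemma}\label{lem:proper}
For a proper fractional model, $|\Phis(s)|,|\Phie(s)|\gtrsim\min(1,r)$ on $\Sigma$. Hence $\Psi$ is continuous on $\Sigma$, and $|\Psi(s)|\lesssim r^{-1/2}$ for $r\le1$.
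\end{lemma}

\begin{proof}
A measure with mass in $(0,1)$ is covered by \eqref{eq:edge}. If $\mue$ has none, then $f=1$ a.e.\ on $(0,1)$, hence on $[0,1)$ by \eqref{eq:mono}, and $\Phie$ is a positive multiple of $s$. If $\mus$ has none, then likewise $f=0$ a.e.\ on $(0,1]$, and $\Phis$ is a positive constant.
\end{proof}

\section{Existence, uniqueness and the fundamental solution}\label{sec:main}

\begin{theorem}[Broucke--Oparnica]\label{th:main}
Let $\mus,\mue$ be non-zero positive Radon measures on $[0,1]$ satisfying \eqref{eq:T}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $u_0,v_0\in\MS'(\R)$, problem \eqref{eq:CP} has exactly one solution $u\in\MS'(\R\times\R_+)$. Its Laplace transform is $\tilde S\ast_x(su_0+v_0)$, where
\[
\tilde S(x,s)=\frac{\Psi(s)}{2s}\,\e^{-|x|s\Psi(s)}
\]
is the transform of the fundamental solution $S$.
\item $S$ is supported in the cone $k|x|\le t$, where $k=\lim_{|s|\to\infty}\Psi(s)$.
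\item For a proper fractional model, $K=\partial_tS$ is given for $k|x|<t$ by the absolutely convergent integral
\[
K(x,t)=\frac1{4\pi\I}\int_0^\infty\Bigl(\Psi(q\e^{-\I\pi})\e^{|x|q\Psi(q\e^{-\I\pi})}-\Psi(q\e^{\I\pi})\e^{|x|q\Psi(q\e^{\I\pi})}\Bigr)\e^{-qt}\dif q .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Re s>0$ and $\kappa=s\Psi(s)$. By \eqref{eq:key} and \eqref{eq:half}, $\Re\kappa\gtrsim w(s)^{-3/2}$. The transform of \eqref{eq:CP} is
\[
(\kappa^2-\partial_x^2)U=\Psi^2\,(su_0+v_0).
\]
Since $\Re\kappa>0$, the operator $\kappa^2-\partial_x^2$ is invertible on $\MS'(\R)$, with inverse given by convolution with $\e^{-\kappa|x|}/(2\kappa)$. So the only solution is $U=\tilde S\ast_x(su_0+v_0)$, which proves uniqueness. This $U$ is holomorphic in $s$. It is moderate by \eqref{eq:half} and the estimate
\[
\bigl\|\e^{-\kappa|\cdot|}\ast\vphi\bigr\|_N\le\|\vphi\|_N\int_\R(1+|x|)^N\e^{-|x|\Re\kappa}\dif x\lesssim w(s)^{3(N+1)/2}\|\vphi\|_N .
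\]
This proves existence. The data $u_0=0$, $v_0=\delta$ give $S$.

(ii) By Lemma \ref{lem:limit}, $\Psi$ is bounded on $\Re s=1$. Hence $\tilde S/s=O(|s|^{-2})$ there, uniformly in $x$, and $S=\partial_tW$ with the continuous function
\begin{equation}\label{eq:W}
W(x,t)=\frac1{4\pi\I}\int_{1-\I\infty}^{1+\I\infty}\frac{\Psi(s)}{s^2}\,\e^{st-|x|s\Psi(s)}\dif s .
\end{equation}
Inequality \eqref{eq:key} gives
\begin{equation}\label{eq:exp}
\bigl|\e^{st-|x|s\Psi(s)}\bigr|\le\exp\bigl(\Re s\cdot(t-|x|\Re\Psi(s))\bigr),
\end{equation}
and $t-|x|\Re\Psi(s)\to t-k|x|$ uniformly as $|s|\to\infty$. Suppose that $t<k|x|$. On the arc $|s|=R$, $\Re s\ge1$, with $R$ large, the right side of \eqref{eq:exp} is at most $1$. So this arc contributes $O(1/R)$, and closing the contour to the right gives $W(x,t)=0$.

(iii) Suppose that $t>k|x|$. On the arcs $|s|=R$, $\Re s\le1$, with $R$ large, the right side of \eqref{eq:exp} is at most $\e^t$. These arcs also contribute $O(1/R)$. By Lemma \ref{lem:proper} and Cauchy's theorem, we may therefore replace the line in \eqref{eq:W} by a Hankel contour $\mathcal H$. It comes in along the lower edge of the cut, follows a circle $|s|=r_0<1$ counterclockwise, and leaves along the upper edge.

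On the edges the exponential has modulus $\e^{-r(t-|x|\Re\Psi)}$. It thus decays exponentially in $r$, locally uniformly in the open cone, and we may differentiate twice in $t$:
\[
K(x,t)=\frac1{4\pi\I}\int_{\mathcal H}\Psi(s)\,\e^{st-|x|s\Psi(s)}\dif s .
\]
Let $r_0\to0$. Since $|\Psi|\lesssim r^{-1/2}$ near the origin, the circle contributes $O(r_0^{1/2})$ and the edge integrals converge absolutely. This is the stated formula.
\end{proof}

\begin{remark}
The six assumptions (A1)--(A6) listed in \cite[Section 1.3]{BO} have been verified along the way. The existence of the inverse transforms of $\Psi^{\mp2}$, (A1) and (A3), follows from \eqref{eq:half}. Assumption (A2), that $s^2\Psi^2\notin(-\infty,0]$ for $\Re s>0$, follows from $\Re\kappa>0$. Assumption (A5) is Lemma \ref{lem:limit}. For proper fractional models, Lemma \ref{lem:proper} gives (A4), the absence of branch points other than $0$ and $\infty$, and (A6), that $s\Psi\to0$ at the origin. For the remaining models (A6) is clear, as $\Psi^2$ is then a quotient of polynomials of degree at most one.
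\end{remark}

\section{Smoothness of the fundamental solution}\label{sec:smooth}

We call the model \emph{exceptional} if $\mus=\tau\mue$, or if $\tau>0$, $M=1$ and $\mus=\tau\mue$ on $(0,1]$. These are the exceptional cases of \cite[Section 5]{BO}, where proportional measures are likewise treated as exceptional.

\begin{lemma}\label{lem:Im}
If the model is not exceptional, there is an $\eta>-1$ such that $|\Im\Psi(s)|\gtrsim r^\eta$ as $r\to\infty$, uniformly for $\pi/4\le\theta\le3\pi/4$.
\end{lemma}

\begin{proof}
Take any $b\ge0$ such that $\{f>\ell\}\cap[b,1]$ has positive measure. The choice $b=0$ is possible because $\mus\ne\tau\mue$. Pick $h>0$ such that $\{f\ge\ell+2h\}\cap[b,1]$ has positive measure, and pick $a$ as in \eqref{eq:tail}. Then $f\ge\ell+2h$ on a set $B\subset[b,a']$ of positive measure, for some $a'<a$.

Keep only the rectangle $[a,1]\times B$ in \eqref{eq:Im}. There the sine is bounded below and $f(\beta)-f(\alpha)\ge h$ a.e. With \eqref{eq:conc}, we get for large $r$
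\[
\Phis(r)^{1/2}\Phi_m(r)^{3/2}\,|\Im\Psi|\ge|\Phie|^2\,\Re\Psi\,|\Im\Psi|\gtrsim r^b\int_{[a,1]}r^\alpha\dif m\gtrsim r^b\,\Phi_m(r).
\]
So the bound holds with $\eta=b-(M+M_\sigma)/2$, where $M_\sigma=\max\supp\mus$. This exceeds $-1$ for some admissible $b$, unless $M=M_\sigma=1$ and only $b=0$ is admissible. In that case $\mus=\tau\mue$ on $(0,1]$, with $\tau>0$ because $M_\sigma=1$, and the model is exceptional.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{BO}}]\label{th:gevrey}
Let $\eta>-1$ be any exponent for which the bound of Lemma \ref{lem:Im} holds. Then $K$ is of Gevrey class $1/(1+\eta)$ on $\{x\ne0\}$.
\end{theorem}

\begin{proof}
For $s=1+\I y$, Lemmas \ref{lem:key} and \ref{lem:Im} give $\Re(s\Psi)\ge|y|\,|\Im\Psi|\ge c|y|^{1+\eta}-C$ with $c>0$. So, as in \cite{BO}, we may differentiate \eqref{eq:W} under the integral when $x\neq0$. On a compact subset of $\{x\ne0\}$, with $n=i+j$,
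\[
|\partial_x^i\partial_t^jK|\le C_1^{n+1}\int_0^\infty(1+y^n)\,\e^{-c_1y^{1+\eta}}\dif y\le C_2^{n+1}\,\Gamma\Bigl(\frac{n+1}{1+\eta}\Bigr).\qedhere
\]
\end{proof}

\section{Wave velocities}\label{sec:vel}

Let $\rho\in(0,\infty]$ be the least constant with $\mus\le\rho\mue$, with $\rho=\infty$ if there is none. Clearly $\rho\ge\tau$. Interchanging the two measures and reflecting them by $\alpha\mapsto1-\alpha$ preserves \eqref{eq:mono} and replaces $\Psi(s)$ by $1/\Psi(1/s)$. Hence Lemma \ref{lem:limit} gives $\Psi(s)\to\sqrt\rho$ as $s\to0$.

We define the right half of $K$ by $K_+=\partial_t^2(H(x)W)$. For proper fractional models that are not exceptional, $K$ is continuous for $t>0$ by Theorems \ref{th:main} and \ref{th:gevrey}, and $K_+$ is the ordinary product $H(x)K$ there. For those models the next result is \cite[Theorem 6.2]{BO}. The proof below needs only \eqref{eq:T}.

\begin{theorem}
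In $\mathcal D'(\R)$ we have
\begin{align*}
tK_+(\lambda t,t)&\to\tfrac12\delta(\lambda-1/\sqrt\tau)\quad\text{as }t\to0^+,\ \text{ if }\tau>0,\\
tK_+(\lambda t,t)&\to\tfrac12\delta(\lambda-1/\sqrt\rho)\quad\text{as }t\to\infty,\ \text{ if }\rho<\infty.
\end{align*}
That is, the weak initial and equilibrium velocities are $1/\sqrt\tau$ and $1/\sqrt\rho$.
\end{theorem}

\begin{proof}
For $\psi\in\mathcal D(\R)$ put $I_\psi(\kappa)=\int_0^\infty\psi'(x)\e^{-\kappa x}\dif x$. Integration by parts shows that $I_\psi(\kappa)=O(1/|\kappa|)$ for $\Re\kappa>0$, and that $\langle K_+(\cdot,t),\psi\rangle$ has Laplace transform
\[
\frac{\psi(0)+I_\psi(s\Psi(s))}{2s}.
\]
By \eqref{eq:half}, the second term is integrable on every line $\Re s=\gamma>0$. So $\langle K_+(\cdot,t),\psi\rangle$ is continuous for $t>0$ and is given by inversion. Take $\psi=\vphi(\cdot/t)$, $\gamma=1/t$ and $s=z/t$ to obtain
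\[
\langle tK_+(\lambda t,t),\vphi(\lambda)\rangle=\frac{\vphi(0)}2+\frac1{4\pi\I}\int_{1-\I\infty}^{1+\I\infty}I_\vphi\bigl(z\Psi(z/t)\bigr)\,\frac{\e^z}{z}\dif z .
\]
In either regime, $\Psi(z/t)$ tends to a constant $1/v\in(0,\infty)$. Since $|z|\ge1$, we have $\Phis(|z|/t)\ge\Phis(1/t)$ and $\Phie(|z|/t)\le|z|\Phie(1/t)$. Thus \eqref{eq:size} gives $|z\Psi(z/t)|\gtrsim|z|^{1/2}\Psi(1/t)$, and the integrand is dominated by $C|z|^{-3/2}$.

We may therefore replace $\Psi$ by $1/v$ in the limit. The function $I_\vphi(z/v)/z$ is the Laplace transform of $t\mapsto\vphi(vt)-\vphi(0)$, so the limit equals $\vphi(v)/2$.
\end{proof}

\section{Conclusion}

The restriction \eqref{eq:T} is the monotonicity of the density $f$. Its two consequences \eqref{eq:key} and $\Psi\to k$, together with elementary bounds on the symbols, suffice for existence, uniqueness, the support of the fundamental solution and its integral representation. The two wave velocities are $1/\sqrt\tau$ and $1/\sqrt\rho$, where $\tau$ and $\rho$ are the best constants in $\tau\mue\le\mus\le\rho\mue$.

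\end{document}
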